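# Absence of a Critical Point for Wilson Lines near the Light Cone and the Growth of Their Correlation Length in $SU(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rise of the $\gamma^*p$ cross section at small Bjorken $x$ has been attributed to a $Z(3)$ critical point of the Hamiltonian that governs Wilson lines near the light cone. We prove that this Hamiltonian has no critical point. For every $SU(N)$, every effective coupling $g$ and every external field $h$, its mass gap is at least $g^2\exp[-C(1+g^{-2}+\|h\|)]$, whatever the transverse volume. At zero field and weak coupling we determine the gap and the correlation length up to a power of $g$: $\xi=g^{O(1)}\exp(\kappa_N/g^2)$, with an explicit constant, $\kappa_3\approx0.85$. The proposed law $\xi\propto x^{-0.2}$ therefore cannot hold along a trajectory that ends at nonzero coupling and finite field. At zero field, a power law $\xi\propto x^{-\lambda/2}$ requires $g^2\simeq2\kappa_N/[\lambda\ln(1/x)]$.

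## I. Introduction

At small $x$ the proton structure function $F_2$ rises like a power of $1/x$. The natural variables in this regime are Wilson lines along nearly light-like directions [1]. In the near light cone formulation of QCD [2], their eigenvalues are described by a lattice Hamiltonian in $2+1$ dimensions. Ilgenfritz, Ivanov and Pirner [3] simulated it for $SU(2)$ and reported an Ising-like transition at $g_{\rm eff}^2=0.17\pm0.03$.

Building on Ref. [4], Pirner and Yuan [5] proposed that the $SU(3)$ Hamiltonian has the critical end point of the three-state Potts model, and that the limit $x\to0$ approaches this point. They obtained $\xi\propto x^{-1/(2\lambda_2)}$ with $\lambda_2=2.52$, and from it a good description of the HERA data. Later work kept this fixed point as a guide to the light cone limit [6] and went on to the full lattice Hamiltonian [7]. To our knowledge its existence has been neither proved nor refuted.

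We show that it does not exist, and we find the law that replaces critical scaling. The reason is convexity. The fundamental domain and the potential are both convex, so the vacuum cannot split into three Potts phases. It stays at the center of the domain, and rare encounters with the boundary generate a mass.

The closest rigorous results concern a one-component Euclidean lattice field between two hard walls. McBryan and Spencer [8] and Bricmont, El Mellouki and Fröhlich [9] showed that this field is massive. Sakagawa [10] obtained the leading asymptotics of its mass, and Refs. [11] contain recent proofs and extensions. Our $SU(2)$ results are Hamiltonian counterparts of these. For $N\ge3$ the field lives in a simplex, and the ordering of the real line that underlies the usual correlation inequalities is lost. The general gap theorem for convex potentials [12] gives only a bound that vanishes with the inverse volume.

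We therefore take a different route. From the first excited state we build a low energy state that vanishes, together with its gradient, on one wall. Such a state does not notice if the wall is moved outwards. But a low energy state must leak into the region so opened, and the amount of leakage bounds the full spectral gap from below.

Section II fixes the Hamiltonian. Section III proves that the gap never closes. Section IV gives the weak coupling law, and Section V the consequences for $F_2$. We conclude in Section VI.

## II. Near light cone $SU(N)$ zero mode Hamiltonian

Let $\Lambda$ be the periodic $n\times n$ transverse lattice, $n\ge3$. Lengths are in units of the lattice constant $a$. The Wilson line at site $b$ is conjugate to $\exp(i\varphi_b^c\lambda^c)$, where the $N-1$ diagonal generators satisfy ${\rm tr}\,\lambda^c\lambda^d=2\delta^{cd}$. Its trace divided by $N$ is $P(b)$. Its eigenphases sum to zero and lie in the fundamental domain $\theta_1>\dots>\theta_N>\theta_1-2\pi$. The Hamiltonian of Refs. [3,5] is

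$$
h_{\rm lat}=\sum_b\Big[-g^2\frac1J\nabla_b\cdot J\nabla_b-h_b\cdot\varphi_b\Big]+\frac1{g^2}\sum_{\langle bb'\rangle}|\varphi_b-\varphi_{b'}|^2,\qquad J=\prod_{j<k}\sin^2\frac{\theta_j-\theta_k}{2}. \tag{1}
$$

Each link is counted once, and $g$ stands for $g_{\rm eff}$. The kinetic term is the Laplacian of $SU(N)$ on class functions. The field $h$ represents the quark zero mode density. We let it depend on $b$, which also covers a static color source, and write $\|h\|=\max_b|h_b|$. The letters $C,c$ denote positive constants that depend only on $N$ and may change from line to line.

The fundamental domain is a simplex. Its center $\varphi_*$, where consecutive phases differ by $2\pi/N$, has distance $\pi/N$ from each face. Put

$$
q_b=(\varphi_b-\varphi_*)/g,\qquad R=\pi/(Ng).
$$

Then $q_b$ ranges over $K=\{\nu_i\cdot q<R,\ i=1,\dots,N\}$. The unit normals $\nu_i$ span the space and satisfy $\nu_i\cdot\nu_k\le0$ for $i\ne k$. The center group $Z(N)$ permutes them cyclically.

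Multiplying wave functions by $\prod_bJ^{1/2}$ trades the Jacobian for a Dirichlet condition and a constant [2,13]. Hence $h_{\rm lat}$ is unitarily equivalent to $2H+{\rm const}$, where

$$
H=-\tfrac12\Delta+V,\qquad V=\tfrac12|\omega q|^2-j\cdot q\qquad\text{on }D=K^\Lambda. \tag{2}
$$

Here $j=gh/2$, and $\omega^2$ is minus the lattice Laplacian, $\omega(k)^2=4-2\cos k_1-2\cos k_2$.

Let $E$ be the ground state energy, $\Psi=e^{-W}$ the normalized ground state, and $\gamma$ the gap of $H$. Brackets denote averages with weight $\Psi^2$. For real $\psi=f\Psi$ we have $(H-E)\psi=-\Psi\mathcal Lf$, with $\mathcal L=\frac12\Delta-\nabla W\cdot\nabla$. The excitation energy is

$$
\mathcal E(\psi)=(\psi,(H-E)\psi)=\tfrac12\langle|\nabla f|^2\rangle=\tfrac12\int|\nabla\psi+\psi\nabla W|^2. \tag{3}
$$

Every eigenfunction has the form $\Theta\prod_bJ^{1/2}$, where $\Theta$ is an eigenfunction on $SU(N)^\Lambda$ with a Lipschitz potential. By elliptic regularity, $\Theta$ is $C^2$ and has square integrable third derivatives on the group. It is even under reflection in each face. The ground state is nondegenerate, and its factor $\Theta_0$ is strictly positive.

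We shall move one face at one site outwards by a distance $\ell$, with $|\ell|\le R/2$. This gives a rescaled copy of $K$, so the statements above still apply. We call the new ground state energy $E(\ell)$.

**Lemma 1** (Brascamp and Lieb [14]).
(a) The Hessian $M=\nabla^2W$ satisfies $M\ge\omega$, also when a face is moved.
(b) If the potential, set to $+\infty$ outside the domain, is jointly convex in $q$ and a parameter $t$, then the ground state energy is convex in $t$.

*Proof.* We use Prékopa's theorem: marginals of log-concave functions are log-concave. Up to normalization, $\Psi(q)e^{q\cdot\omega q/2}$ is the large $T$ limit of the average of $\exp(\int_0^Tj\cdot q\,dt)$, restricted to paths that stay in $D$. The paths are those of the Ornstein–Uhlenbeck process with drift $-\omega q$ started at $q$. They are linear in the starting point and the noise, so the average is log-concave in $q$. This is (a). For (b), apply the theorem to the Feynman–Kac formula for $(1,e^{-TH}1)$ and let $T\to\infty$. ∎

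We need three elementary bounds. Put $B=R^2+R\max_b|j_b|$. Write $H=-\frac12\Delta_b+H_{\rm rest}+V_b$, where $H_{\rm rest}$ does not involve $q_b$ and $|V_b|\le CB$. Product trial states give

$$
-\tfrac12\Delta_b\le H-E+C(R^{-2}+B),\qquad E(-R/2)-E\le C(R^{-2}+B). \tag{4}
$$

By Lemma 1(b), for $0<\ell\le R/2$,

$$
0\le E-E(\ell)\le\frac{2\ell}{R}\,[E(-R/2)-E]. \tag{5}
$$

If a term $t\Phi(q)$ is added to $V$, second order perturbation theory gives

$$
0\le-\frac{d^2E}{dt^2}\le\frac{2\mathcal E(\Phi\Psi)}{\gamma^2}=\frac{\langle|\nabla\Phi|^2\rangle}{\gamma^2}. \tag{6}
$$

Finally we use the exponential clustering theorem [15]. Consider arbitrary self-adjoint on-site terms and nearest neighbor interactions of norm at most $I$. If the ground state is nondegenerate with gap $\gamma$, then single-site observables of norm at most one obey

$$
|\langle A_bA'_{b'}\rangle-\langle A_b\rangle\langle A'_{b'}\rangle|\le C_0e^{-|b-b'|/\xi}, \tag{7}
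$$

with an absolute constant $C_0$ and some $\xi\le C(1+I/\gamma)$. In our case $I\le CR^2$. We define the *correlation length* as the least $\xi$ for which (7) holds for all functions $A(q_b)$, $A'(q_{b'})$ bounded by one.

## III. Why the critical point cannot be reached at finite coupling

**Theorem 1.** For all $N\ge2$, $g>0$, $h$ and $n$,

$$
\gamma\ge g^2\exp\!\big[-C(1+g^{-2}+\|h\|)\big],\qquad \xi\le C\Big(1+\frac1{g^2\gamma}\Big).
$$

The second inequality is the clustering theorem. We prove the first in three steps.

### A. A low energy state that does not feel one wall

**Lemma 2.** There are a site $b$, a face of $K$ with normal $\nu$, and a real normalized state $\chi\in C^1(\bar D)$ with the following properties. Both $\chi$ and $\nabla\chi$ vanish when $q_b$ is on this face, and

$$
\bar\gamma:=\|(H-E)\chi\|\le C\gamma.
$$

*Proof.* Let $F\Psi$ be a real first excited state and put $u=\nabla F$. (The ratio $F$ and the vector $\Psi\nabla F$ are familiar from other eigenvalue problems [16].) Differentiate $\mathcal LF=-\gamma F$ once, and differentiate the equation $\frac12\Delta W-\frac12|\nabla W|^2+V=E$ twice. This gives, componentwise,

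$$
\mathcal Lu=(M-\gamma)u,\qquad \mathcal LM=M^2-\omega^2.
$$

Summing over repeated indices, we get

$$
M_{rs}\mathcal L(u_ru_s)-u_ru_s\mathcal LM_{rs}=|(M-\gamma)u|^2-\gamma^2|u|^2+{\rm tr}(F''MF'')+|\omega u|^2. \tag{8}
$$

The left side times $\Psi^2$ is the divergence of the current

$$
\mathcal J=\tfrac12\Psi^2\big[M_{rs}\nabla(u_ru_s)-u_ru_s\nabla M_{rs}\big].
$$

We check that this current leaves no boundary term. Let $d_\alpha$ run over the factors $|\sin\frac12(\theta_j-\theta_k)|$ at all sites. Let $\alpha$ be the gradient of $\theta_j-\theta_k$, and put $\Pi=\prod_\alpha d_\alpha$. Then

$$
M=\sum_\alpha\frac{\alpha\otimes\alpha}{4d_\alpha^2}-\nabla^2\ln\Theta_0.
$$

The function $F$ is $C^2$ and even under reflection in each hyperplane $d_\alpha=0$. Hence $\alpha\cdot u=O(d_\alpha)$.

It follows that every term on the right of (8) is $O(\sum d_\alpha^{-2})$, which is integrable against $\Psi^2=\Pi^2\Theta_0^2$. It also follows that

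$$
|\mathcal J|\le{\rm const}\cdot\Pi\,(1+\Pi|\nabla^3\Theta_0|).
$$

The bracket is in $L^2(D)$ by Weyl's integration formula, and $\Pi=O({\rm dist}(q,\partial D))$. For a cutoff that switches off within distance $s$ of $\partial D$, the boundary term is therefore bounded by the integral of an $L^2$ function over a layer of width $s$. It vanishes as $s\to0$.

Thus the average of (8) is zero:

$$
\gamma^2\langle|u|^2\rangle=\langle|\mathcal Lu|^2\rangle+\langle{\rm tr}(F''MF'')\rangle+\langle|\omega u|^2\rangle. \tag{9}
$$

Since $M\ge0$, we obtain $\langle|\mathcal Lu|^2\rangle\le\gamma^2\langle|u|^2\rangle$. The normals span the space, so one of the functions $f=\nu_i\cdot\nabla_bF$ is nonzero and satisfies $\langle(\mathcal Lf)^2\rangle\le C\gamma^2\langle f^2\rangle$. By reflection symmetry $f$ vanishes on the corresponding face, and so does $\Psi$. Take $\chi$ proportional to $f\Psi$. ∎

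### B. Leakage through the wall

Move the face of Lemma 2 outwards by $\ell\in(0,R/2]$. Denote the new objects by $H',E',\Psi',W',\mathcal E',D'$. Let $O=D'\setminus\bar D$ be the opened region, and put $\epsilon=E-E'$.

**Lemma 3.** Let $\Sigma$ be a linear subspace of configuration space, equipped with a Lebesgue measure. Suppose each section $(q+\Sigma)\cap D'$ has diameter at most $\sqrt T$ and measure at most $v_\Sigma$. Put

$$
\rho(q)=\Psi'(q)^{-2}\int_{(q+\Sigma)\cap O}\Psi'^2.
$$

Then there is a set $\mathcal G\subset D$ such that

$$
\int_{D\setminus\mathcal G}\chi^2\le40T(\epsilon+\bar\gamma),\qquad 4v_\Sigma T^2\bar\gamma^2\ge\int_{\mathcal G}\rho\,\chi^2. \tag{10}
$$

*Proof.* Extend $\chi$ by zero. Because $\chi$ and $\nabla\chi$ vanish on the old face, no surface term arises there. So $\chi$ is in the domain of $H'$, and $\|(H'-E)\chi\|=\bar\gamma$. Duhamel's formula gives

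$$
\|e^{-T(H'-E')}\chi-e^{-T\epsilon}\chi\|\le T\bar\gamma.
$$

Put $f=\chi/\Psi'$ and $f_T=(e^{-T(H'-E')}\chi)/\Psi'$. Since $\chi=0$ on $O$,

$$
\int_Of_T^2\Psi'^2\le T^2\bar\gamma^2. \tag{11}
$$

Consider the diffusion with unit noise and drift $-\nabla W'$, which never reaches $\partial D'$. For the diffusion started at $q$, the mean of $f$ at time $T$ is $f_T(q)$. Call the variance ${\rm var}(q)$. From $\mathcal E'(\chi)\le\epsilon+\bar\gamma$ and the spectral theorem,

$$
\int(f_T-f)^2\Psi'^2\le T(\epsilon+\bar\gamma),\qquad \int{\rm var}\,\Psi'^2=1-\int f_T^2\Psi'^2\le2T(\epsilon+\bar\gamma).
$$

We also have Wang's Harnack inequality in the form

$$
|f_T(q')-f_T(q)|^2\le\big(e^{|q-q'|^2/T}-1\big)\,{\rm var}(q). \tag{12}
$$

We recall its proof by coupling [17]. Drive two diffusions from $q$ and $q'$ with the same noise. Give the second an extra drift of size $|q-q'|/T$ towards the first, until they meet. As $W'$ is convex, they meet by time $T$. The Girsanov density that removes the extra drift has mean one and second moment at most $e^{|q-q'|^2/T}$. Its covariance with the final value of $f$ is $f_T(q')-f_T(q)$, and the Schwarz inequality gives (12).

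Now put ${\rm err}=|f_T-f|+\sqrt{2\,{\rm var}}$, so that $\int{\rm err}^2\,\Psi'^2\le10T(\epsilon+\bar\gamma)$. Let $\mathcal G$ be the subset of $D$ where ${\rm err}\le|f|/2$. The first inequality in (10) follows.

For $q\in\mathcal G$ and $q'$ in the same section, (12) gives $|f_T(q')|\ge|f(q)|/2$. Hence

$$
\int_{(q+\Sigma)\cap O}f_T^2\Psi'^2\ge\tfrac14\rho(q)\chi(q)^2.
$$

Integrating over $q\in\mathcal G$ and using (11) gives the second inequality. ∎

### C. Proof of Theorem 1

Let $\Sigma$ be the coordinate space of site $b$, with $T=CR^2$ and $v_\Sigma=CR^{N-1}$. Choose $\ell=cR/(1+R^2B)$, with $c$ so small that (4) and (5) give $40T\epsilon\le1/4$. If $40T\bar\gamma\ge1/4$, then $\gamma\ge cR^{-2}$ and we are done. Otherwise $\mathcal G$ carries at least half of the weight $\chi^2$.

By the Feynman–Kac formula at time one, $e^{-E'}\Psi'$ lies between $e^{-CB}$ and $e^{CB}$ times $e^{\Delta_b/2}e^{-H_{\rm rest}}\Psi'$. Up to a constant, the kernel of $e^{\Delta_b/2}$ is $\sqrt{J(q_b)J(q_b')}$ times a class average of the heat kernel of the rescaled group. Here $J$ refers to the enlarged simplex.

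This group is homogeneous, has nonnegative Ricci curvature, and has diameter at most $CR$. By the Li–Yau Harnack inequality [18], the maximum and minimum of its heat kernel at time one differ by a factor of at most $e^{C(1+R^2)}$. Since $J\le1$, any $q,q'$ that differ only at $b$ therefore satisfy

$$
\Psi'(q')^2\ge e^{-C(1+B)}J(q'_b)\,\Psi'(q)^2.
$$

The Jacobian vanishes quadratically in the interior of a face. Its integral over the opened slab is thus at least $cR^{N-1}(\ell/R)^3$. This gives $\rho/v_\Sigma\ge e^{-C(1+B)}$, and (10) yields $\gamma\ge R^{-2}e^{-C(1+B)}$. As $B\le C(g^{-2}+\|h\|)$, the theorem follows. ∎

First order transitions are excluded as well. The operator $h_{\rm lat}/g^2$ depends on $g$ and $h$ only through its potential. By (6), the energy per site has second derivatives that are bounded uniformly in $n$, on compact sets of parameters with $g>0$. Likewise $\langle P\rangle$ is Lipschitz in a constant field $h$, uniformly in $n$. It vanishes at $h=0$, so $Z(N)$ is never spontaneously broken.

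## IV. Behavior of the correlation length at weak coupling

In this section $h=0$. The zero point variance of one component of the free field is

$$
\sigma^2=\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\frac1{2\omega(k)}\approx0.321.
$$

**Theorem 2.** Let $g$ be sufficiently small and $n\ge n_0(g)$. Then each of

$$
\frac1\gamma,\qquad \xi,\qquad \sum_b\langle{\rm Re}P(b)\,{\rm Re}P(0)\rangle
$$

lies between $g^{C}e^{\kappa_N/g^2}$ and $g^{-C}e^{\kappa_N/g^2}$, where

$$
\kappa_N=\frac{\pi^2}{4N^2\sigma^2},\qquad \kappa_2\approx1.92,\qquad \kappa_3\approx0.85.
$$

Throughout the proof $R$ is large, and $n$ is large in terms of $R$. We write $p=e^{-R^2/2\sigma^2}$, so that $\sqrt p=e^{-\kappa_N/g^2}$.

### A. Upper bound on the gap

By $Z(N)$ symmetry, $\langle q_b\rangle=0$. Let $z$ be a configuration with $\sum_bz_b=0$. By Lemma 1(a), $\Psi^2\exp(tz\cdot q-\frac14t^2z\cdot\omega^{-1}z)$ is jointly log-concave in $(t,q)$. Prékopa's theorem then gives

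$$
\langle e^{z\cdot q}\rangle\le\exp\big(\tfrac14z\cdot\omega^{-1}z\big). \tag{13}
$$

Each component of the lattice average of $q$ has variance at most $1/(2\gamma n^2)$, which tends to zero by Theorem 1. Apply (13) to $q_b$ minus this average. For every unit vector $e$ we obtain

$$
{\rm Prob}(e\cdot q_b>s)\le2e^{-s^2/2\sigma^2},\qquad 0\le s\le R. \tag{14}
$$

We now use a deformation of Mermin–Wagner type [19]. The gradient of ${\rm Re}P$ at $\varphi_*$ is nonzero; let $e$ be its direction. Let $v$ be a smooth vector field on $K$ that equals $e$ at distance more than $2/R$ from $\partial K$ and vanishes at distance less than $1/R$. Its first three derivatives can be taken bounded by $R^C$. The antisymmetric operator

$$
G=\sum_b\big(v(q_b)\cdot\nabla_b+\tfrac12{\rm div}\,v(q_b)\big)
$$

generates the flow of $v$ at all sites. We have $G\Psi\perp\Psi$, and $\mathcal E(G\Psi)$ is half the second derivative of $\mathcal E(e^{sG}\Psi)$ at $s=0$.

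Change variables along the flow. Where $v$ is constant, the flow is a translation, which changes neither the kinetic energy of a site nor the energy of a link. Only sites in the boundary layer contribute, and so

$$
\mathcal E(G\Psi)\le R^C\sum_b\int_{{\rm dist}(q_b,\partial K)\le2/R}\big(|\nabla_b\Psi|^2+\Psi^2\big).
$$

Let $\zeta(q_b)$ equal one on this layer and vanish beyond distance $3/R$. By (14) and (3), $\|\zeta\Psi\|^2\le Cp$ and $\mathcal E(\zeta\Psi)\le CR^2p$. Then (4) gives $\|\nabla_b(\zeta\Psi)\|^2\le CR^2p$. Hence $\mathcal E(G\Psi)\le n^2R^Cp$.

Let $A(q)$ be either $e\cdot q$ or ${\rm Re}P/g$. Put $\Phi=\sum_bA(q_b)$ and $S_A=\langle\Phi^2\rangle/n^2$. In both cases $\langle\Phi\rangle=0$ and $|\nabla A|\le C$. By (14), $\langle v\cdot\nabla A\rangle\ge c$. Integration by parts gives

$$
2|(G\Psi,\Phi\Psi)|=n^2\langle v\cdot\nabla A\rangle\ge cn^2.
$$

Now use the Schwarz inequality, together with $\|\psi\|^2\le\mathcal E(\psi)/\gamma$ for $\psi=G\Psi$ and $\psi=\Phi\Psi$. The result is

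$$
\frac{\gamma}{R^Cp}\le S_A\le\frac C\gamma. \tag{15}
$$

In particular $\gamma^2\le R^Cp$.

### B. Lower bound on the gap

Call a quantity *negligible* if it is $O(R^{-k})$ for every $k$, uniformly in the site and in large $n$. By the upper bound, $\bar\gamma$ and $\mathcal E(\chi)$ are negligible. We take $\ell=R/2$. Cutting $\Psi$ off between $\nu\cdot q_b=R/4$ and $R/2$, and using (14) and (5), shows that $\epsilon$ is negligible too.

*Step 1: low energy states stay near the center.* Let $X=e\cdot q_y$ for any site $y$ and unit vector $e$. For $|s|\le1$, Theorem 1 shows that $H-sX$ has a gap of at least $\gamma_0=e^{-CR^2}$.

Let $Q_s(z)$ be minus the second derivative of its ground state energy with respect to an additional term $-tz\cdot q$. This is a nonnegative quadratic form in $z$, and it obeys two bounds:

- By (6), $Q_s(z)\le|z|^2/\gamma_0^2$.
- If $\sum_bz_b=0$, then $Q_s(z)\le z\cdot\omega^{-2}z$. Indeed, adding $\frac12t^2z\cdot\omega^{-2}z$ completes a square, and Lemma 1(b) applies.

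Split the point source at $y$ into Fourier components with $|k|\le\gamma_0$ and $|k|>\gamma_0$. Use the first bound on the former and the second on the latter. This gives $Q_s\le C+C\ln(1/\gamma_0)\le CR^2$. Since $\langle X\rangle=0$, every state $\psi$ satisfies

$$
s(\psi,X\psi)\le\mathcal E(\psi)+CR^2s^2\|\psi\|^2,\qquad |s|\le1. \tag{16}
$$

Let $\psi$ be normalized with $\mathcal E(\psi)$ negligible. Taking $s=\pm\sqrt{\mathcal E(\psi)}$ shows that the mean of $q_y$ in this state is negligible.

Next fix $c_1>0$. Taking $s$ to be a small multiple of $1/R$ in (16) shows that a normalized state supported in $X\ge c_1R/2$ has energy at least some $c_2>0$, independent of $R$. For a cutoff $0\le\zeta\le1$, (3) gives

$$
\mathcal E(\zeta\psi)\le2\mathcal E(\psi)+\int|\nabla\zeta|^2\psi^2. \tag{17}
$$

Divide $[c_1R/2,c_1R]$ into $k$ equal intervals with end points $X_i$, and let $\zeta$ rise linearly across one of them. Then

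$$
c_2\,{\rm Prob}_\psi(X>X_{i+1})\le2\mathcal E(\psi)+\Big(\frac{2k}{c_1R}\Big)^2{\rm Prob}_\psi(X>X_i).
$$

Iterating, with $k$ arbitrary but fixed, shows that ${\rm Prob}_\psi(|q_y|>c_1R)$ is negligible for every fixed $c_1$.

*Step 2: the profile that reaches the wall.* Let $\mathcal B$ be a square centered at $b$ with side of order $R^3$. Let $\omega_{\mathcal B}^2$ be minus the lattice Laplacian with zero values outside $\mathcal B$. Define

$$
\Gamma(y)=\omega_{\mathcal B}^{-1}(y,b),\qquad 2\sigma_{\mathcal B}^2=\Gamma(b),\qquad \hat\delta_y=\nu\,\Gamma(y)/\Gamma(b).
$$

We use the representation $\omega^{-1}=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t\omega^2}dt$. It shows that $\Gamma$ lies between zero and the kernel of $\omega^{-1}$ on $\mathbb Z^2$. The free and Dirichlet return probabilities differ by at most $C\min(1/t,R^{-6})$, so $\sigma^2-\sigma_{\mathcal B}^2=O(R^{-3})$.

The kernel of $\omega^{-1}$ on $\mathbb Z^2$ has a strict maximum on the diagonal and tends to zero at infinity. Hence $|\hat\delta_y|\le\vartheta<1$ for $y\ne b$, with $\vartheta$ independent of $R$. Moreover,

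$$
2\hat\delta\cdot\omega_{\mathcal B}\hat\delta=\sigma_{\mathcal B}^{-2},\qquad 2\hat\delta\cdot\omega\hat\delta\ge\beta:=\sigma^{-2}-R^{-3}. \tag{18}
$$

For the second relation, the Schwarz inequality on $\mathbb Z^2$ gives $1=|\hat\delta_b|^2\le2\sigma^2\,\hat\delta\cdot\omega\hat\delta$, and the periodic kernel converges to that of $\mathbb Z^2$ as $n\to\infty$.

Fix $c_0\in(0,1/6)$ with $c_0+(1+2c_0)\vartheta<1$, and put $t_1=(1+2c_0)R$. Multiply $\chi$ by cutoffs that fall from one to zero between $|q_y|=c_0R/2$ and $c_0R$, for all $y\in\mathcal B$. Normalize the result and call it $\tilde\chi$. By Step 1 and (17), $\tilde\chi^2\le2\chi^2$, and both $\mathcal E(\tilde\chi)$ and the means of all $q_y$ are negligible. An overbar will denote the average with weight $\tilde\chi^2$.

*Step 3: the mean cost of the shift.* Consider shifts $\delta$ with $\delta_y=s_y\hat\delta_y$ and $0\le s_y\le t_1$. By the choice of $c_0$, the state $\tilde\chi_\delta(q)=\tilde\chi(q-\delta)$ is supported in $\bar D'$, with the sites of $\mathcal B$ away from the walls. Its energy is

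$$
\mathcal E'(\tilde\chi_\delta)=\mathcal E(\tilde\chi)+\epsilon+\omega^2\delta\cdot\bar q+\tfrac12|\omega\delta|^2=\tfrac12|\omega\delta|^2+\text{negligible}.
$$

Define $w(\delta)=\overline{W'(q+\delta)-W'(q)}$. The singular terms of $W'$ at sites outside $\mathcal B$ cancel, so $w$ is continuously differentiable. For $z$ supported in $\mathcal B$,

$$
z\cdot\nabla w=\int\tilde\chi_\delta\,z\cdot(\nabla\tilde\chi_\delta+\tilde\chi_\delta\nabla W').
$$

By (3), therefore,

$$
|\nabla w(\delta)|\le\sqrt{2\mathcal E'(\tilde\chi_\delta)}\le|\omega\delta|+\text{negligible}. \tag{19}
$$

We integrate this along the path $\delta(\tau)=t_1e^{-\tau\omega_{\mathcal B}}\hat\delta$, $0\le\tau<\infty$, which is the Agmon geodesic [20] of the harmonic problem. The path consists of allowed shifts, because

$$
0\le(e^{-\tau\omega_{\mathcal B}}\Gamma)(y)=\int_\tau^\infty e^{-s\omega_{\mathcal B}}(y,b)\,ds\le\Gamma(y).
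$$

Its length is at most $R^C$, and $|\dot\delta|=|\omega_{\mathcal B}\delta|=|\omega\delta|$. Thus

$$
w(t_1\hat\delta)\le\int_0^\infty|\omega_{\mathcal B}\delta(\tau)|^2d\tau+\text{negligible}=\frac{t_1^2}{4\sigma_{\mathcal B}^2}+\text{negligible}. \tag{20}
$$

*Step 4: from the mean to a set of configurations.* For $q$ in the support of $\tilde\chi$ and $0\le t\le t_1$, put

$$
U(t)=2W'(q+t\hat\delta)-2W'(q),\qquad X=\nu\cdot q_b,
$$

$$
Z=\dot U(0)-\beta X,\qquad r(t)=U(t)-t\dot U(0)-\tfrac12\beta t^2.
$$

By Lemma 1(a) and (18), $r(t)$ is nonnegative and nondecreasing. By (19), $\bar Z$ is negligible. By (20),

$$
\overline{r(t_1)}\le\tfrac12t_1^2(\sigma_{\mathcal B}^{-2}-\beta)+\text{negligible}=O(1/R).
$$

Also $\overline{Z^2}\le R^C$. Indeed, by (3),

$$
\|\tilde\chi\,\hat\delta\cdot\nabla W'\|\le|\hat\delta|\sqrt{2\mathcal E'(\tilde\chi)}+\|\hat\delta\cdot\nabla\tilde\chi\|,
$$

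and (4) bounds the last term.

Let $Y=\frac12RZ+r(t_1)$, and let $\mathcal P$ be the probability of $Y\le1$ under $\tilde\chi^2$. Since $Y\ge\frac12RZ$, the Schwarz inequality gives

$$
\tfrac12\ge\bar Y\ge1-\mathcal P-\tfrac12R\big(\overline{Z^2}\,\mathcal P\big)^{1/2}.
$$

Hence $\mathcal P\ge R^{-C}$.

Take $q$ with $Y\le1$, and $t$ with $R<X+t<R+1/R$. Then $R/2\le t\le t_1\le2R$ and $q+t\hat\delta\in O$. Treating the two signs of $Z$ separately gives $tZ+r(t)\le4$. Therefore

$$
U(t)=\tfrac12\beta\big[(X+t)^2-X^2\big]+tZ+r(t)\le\frac{R^2}{2\sigma^2}+C.
$$

Apply Lemma 3 to the line $\Sigma$ spanned by $\hat\delta$, with measure $dt$. Here $T$ and $v_\Sigma$ are at most $R^C$. We have just shown that $\rho\ge cp/R$ on a set of $\chi^2$-weight at least $R^{-C}$. The weight of the complement of $\mathcal G$ is negligible. So (10) gives

$$
\gamma^2\ge R^{-C}p.
$$

Together with (15), this proves Theorem 2 for the gap and for the summed Wilson line correlation.

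### C. Transverse correlation length

The upper bound on $\xi$ follows from Theorem 1 and the lower bound on the gap. For the converse, let $\mathcal C(b)=\langle(e\cdot q_b)(e\cdot q_0)\rangle$. Its sum over $b$ is $S_A$ for $A=e\cdot q$. By (7), $|\mathcal C(b)|\le CR^2e^{-|b|/\xi}$. By (13), its Fourier transform is at most $1/(2\omega(k))$ for $k\ne0$.

Choose a smooth cutoff $\zeta(b)$ that equals one for $|b|\le b_0$ and zero for $|b|\ge2b_0$, where $b_0=CR^2(1+\xi)$. Its Fourier transform is bounded by $Cb_0^2(1+b_0|k|)^{-2}$. Parseval's formula gives

$$
\sum_b\zeta(b)\,\mathcal C(b)\le Cb_0,
$$

since the $k=0$ term vanishes as $n\to\infty$. The remaining sum is at most $CR^2(1+\xi)^2e^{-b_0/2\xi}\le1$, because $\xi\le e^{CR^2}$.

Thus $S_A\le CR^2(1+\xi)$. With (15) and the lower bound on the gap, this yields $\xi\ge R^{-C}p^{-1/2}$. Theorem 2 is proved. ∎

## V. Proton structure function $F_2$ and the mass gap

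In Ref. [5] the lattice constant is matched to the photon resolution, $a\approx1/Q$. As $x\to0$, the coupling and the field tend to values $g^*>0$ and $h^*$. Theorem 1 shows that $\xi$, in units of $a$, stays bounded along this trajectory for every choice of $g^*$ and $h^*$. The law $\xi\propto x^{-1/(2\lambda_2)}$ is therefore false for the Hamiltonian (1).

In the dipole formula of Ref. [5], $x$ enters $F_2$ only through the ratio of $\xi$ to the perturbative dipole size. If this ratio is taken from (1) along that trajectory, $F_2$ remains bounded as $x\to0$ at fixed $Q^2$. The successful fit remains valid as a parameterization, and Ref. [5] relates it to the model of Golec-Biernat and Wüsthoff [21]. Its exponent, however, is not a critical index of the zero mode theory.

The theorems also show what a power law would require. By Theorem 1, any such growth needs $g^{-2}+\|h\|\ge c'\ln(1/x)$ for some $c'>0$. At zero field and in large volume, Theorem 2 gives an exact criterion. For $\lambda>0$,

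$$
\frac{\ln\xi}{\ln(1/x)}\to\frac\lambda2\qquad\Longleftrightarrow\qquad g^2\ln\frac1x\to\frac{2\kappa_N}{\lambda}. \tag{21}
$$

For three colors, the value $\lambda=1/2.52$ used in Ref. [5] corresponds to $g^2\simeq4.3/\ln(1/x)$. The exponent is then set by the running of the effective coupling, and universality does not fix it.

Theorem 2 also suggests an explanation of the transition reported in Ref. [3]. That study used lattices of up to 16 sites per side and located the transition near $1/g^2\approx6$. There $e^{\kappa_2/g^2}$ is about $10^5$, so the field would look massless on such lattices. This is only an indication, since we have not determined the prefactor and the simulation used discrete time steps.

## VI. Conclusions

The zero mode Hamiltonian of $SU(N)$ QCD near the light cone is gapped at every coupling and in every external field, uniformly in the transverse volume. It has neither the Ising transition reported for $SU(2)$ nor the Potts end point conjectured for $SU(3)$. At zero field its correlation length diverges only as $g_{\rm eff}\to0$, with the essential singularity $\exp[\pi^2/(4N^2\sigma^2g_{\rm eff}^2)]$.

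We have not determined the power of $g$ in front of this exponential. Our results concern the reduced Hamiltonian (1), on which the critical scenario was based, and do not exclude critical behavior in the full theory. Such behavior would have to come from terms that (1) omits. Candidates are the coupling to the transverse gluons and a potential for the Wilson lines that is not convex.
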